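\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\supp}{supp}

\title{Pure states of operator systems associated to groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and van Suijlekom proved that the pure states of the operator system of the relation $d(x,y)<\eps$ correspond bijectively to the vector states with $\eps$-connected support. Their operator systems are defined for every bond, that is, every open symmetric neighborhood of the units of a locally compact groupoid. Among second countable Hausdorff groupoids we find the exact range of their theorem: it holds for all bonds if and only if the orbit space is $T_0$ and each isotropy group is the product of a vector group and a compact connected group. If one only asks that connectedness decides purity, the condition on the isotropy groups becomes that they are compact and connected modulo their centers.

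For tolerance relations we also strengthen the conclusion. Every pure state is exposed and has a unique extension. One isoperimetric constant decides whether this extension satisfies a square-root stability estimate, and whether the state remains exposed among the quasi-states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how far the description of pure states found by Connes and van Suijlekom in \cite{CS22} extends. As a model for a metric measure space $X$ observed at finite resolution, they attach an operator system $E(\cR_\eps)\subseteq\cK(L^2(X))$ to the relation $d(x,y)<\eps$. They prove that restriction is a bijection from the vector states with $\eps$-connected support onto the pure states of $E(\cR_\eps)$ \cite[Theorem 4.18]{CS22}. In physical terms, an observer who can compare the phases of a wave function only at nearby points sees a pure state exactly when these comparisons propagate through the whole support.

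Their construction is much more general than this theorem. It gives an operator system $E(\Omega)\subseteq C^*(G)$ for every {\em bond}, {\em i.e.} every open symmetric subset $\Omega$ of a locally compact groupoid $G$ that contains the units. The metric case lives in the pair groupoid, which has one orbit and no isotropy, whereas the groupoids of group actions and foliations may have complicated orbits and large isotropy groups. A state of $C^*(G)$ determines a measure on the unit space, so it always makes sense to ask whether its support is $\Omega$-connected. The natural question is whether the $\Omega$-connected pure states of $C^*(G)$ still parametrize the pure states of $E(\Omega)$.

We show that this is true for all bonds if and only if the orbit space of $G$ is $T_0$ and every isotropy group has the form $\R^n\times K$, with $K$ compact and connected. Restriction is then even a homeomorphism. If injectivity is not required, the exact condition is that the orbit space is $T_0$ and every isotropy group is compact and connected modulo its center. Every other groupoid carries a bond and a connected pure state with mixed restriction. For those groupoids we prove the criterion in representations of multiplicity one, but we do not classify all pure states.

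The pure states for tolerance relations on finite sets were also obtained in \cite{DLL22} and, for chordal graphs, in \cite{GS22}. Duality for the operator systems $E(\cR_\eps)$ is developed in \cite{JN25}. Bonds in \'etale groupoids with compact unit space were recently studied in \cite{BFK26}, where hyperrigidity is proved and the $C^*$-envelope is computed. The $T_0$ condition is familiar from the Mackey--Glimm dichotomy \cite{Ram90} and from the theory of type I groupoid $C^*$-algebras \cite{Cla07,vW18}. Being type I does not suffice here, however: the criterion fails for the Heisenberg group and for every non-abelian finite group.

The plan is the following. In Section \ref{sect:prelim} we extend states from $E(\Omega)$ to $C^*(G)$, define connectedness, and show that it is always necessary for purity. Section \ref{sect:groups} treats groups. In Section \ref{sect:groupoids} we pass to groupoids and obtain the characterization above (Theorem \ref{thm:main}).

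In Section \ref{sect:tol} we return to tolerance relations, where the results are new already for $d(x,y)<\eps$. We show that every pure state is exposed. We then decide, in terms of the expansion of sets of small measure, when it determines its extension with a square-root estimate and when it is exposed in the quasi-state space (Theorem \ref{thm:exposed}).

\section{Preliminaries on bonds and their state spaces}
\label{sect:prelim}

Throughout, $G$ is a second countable locally compact Hausdorff groupoid with unit space $X$ and a left Haar system $\{\nu^x\}$, where $\nu^x$ has support $r^{-1}(x)$. Groups are also second countable and locally compact. We write $G|_S=r^{-1}(S)\cap s^{-1}(S)$, and refer to \cite{Ren80,Wil19} for the full $C^*$-algebra $C^*(G)$. Inner products are linear in the second variable.

For a bond $\Omega$, the operator system $E(\Omega)$ is the closure of $C_c(\Omega)$ in $C^*(G)$. Its {\em states} and {\em quasi-states} are the positive functionals of norm one and of norm at most one, respectively. The extreme states are called {\em pure} and form the set $\cP(E(\Omega))$.

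\subsection{Approximate units and extension of states}

The first lemma is a variant of the usual construction of approximate units ({\em cf.} \cite[Section II.1]{Ren80}).

\begin{lma}
\label{lma:unit}
The space $E(\Omega)$ contains an approximate unit for $C^*(G)$ consisting of positive contractions.
\end{lma}
\begin{proof}
Fix finitely many $f\in C_c(G)$ and a compact $K\subseteq X$ containing the sets $r(\supp f)$. Let $W$ be a relatively compact open neighborhood of $K$ in $G$ with $WW^{-1}\subseteq\Omega$. Choose $0\leq g\in C_c(W)$ with $\int g\,d\nu^x\leq1$ for all $x$, with equality on $K$. For $t>0$ put
$$
w(y)=\int g(\eta^{-1})\,d\nu^y(\eta),\qquad h=g\cdot(w\circ s+t)^{-1/2},\qquad e=h*h^*.
$$
Then $e\in C_c(\Omega)$ is a non-negative symmetric function and a positive element of $C^*(G)$. Left invariance gives
$$
\int e\,d\nu^x=\int g\,\frac{w\circ s}{w\circ s+t}\,d\nu^x\leq1,
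$$
so $\|e\|\leq1$. Since $w\circ s>0$ wherever $g>0$, Dini's theorem shows that this integral tends to $1$ uniformly on $K$ as $t\to0$. For $W$ small and then $t$ small, $e*f$ is therefore uniformly close to $f$, with support in a fixed compact set. Hence $\|e*f-f\|$ can be made arbitrarily small.
\end{proof}

The algebra $C_0(X)$ acts non-degenerately by multipliers on $C^*(G)$. Each state $\omega$ of $C^*(G)$ thus defines a probability measure $m_\omega$ on $X$. The next lemma adapts the extension results of \cite[Section 2]{CS22} and \cite{JN25} to an approximate unit which need not be increasing.

\begin{lma}
\label{lma:ext}
\begin{enumerate}
\item The states of $E(\Omega)$ are the restrictions of the states of $C^*(G)$.
\item The states extending a pure state of $E(\Omega)$ form a weakly $*$-compact face. In particular, one of them is pure.
\item The measure $m_\omega$ depends only on $\omega|_{E(\Omega)}$.
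\end{enumerate}
\end{lma}
\begin{proof}
By Lemma \ref{lma:unit} states restrict to states. Conversely, let $\phi$ be a state of $E(\Omega)$, let $a_0=a_0^*\in E(\Omega)$ and $\delta>0$. Put $t_0=\|(a_0)_+\|$ and $t_k=2^{-k}\delta$ for $k\geq1$. Choose inductively positive contractions $e_k\in E(\Omega)$ such that
$$
a_{k+1}:=a_k-e_k^{1/2}a_ke_k^{1/2}\in C^*(G)
$$
has norm at most $t_{k+1}$. Then $a_k\leq t_ke_k+a_{k+1}$, whence $a_0\leq\sum_kt_ke_k\in E(\Omega)$. It follows that $\phi(a_0)$ is real and, letting $\delta\to0$, that $\phi(a_0)\leq\|(a_0)_+\|$. The Hahn--Banach theorem for the sublinear functional $a\mapsto\|a_+\|$ gives a positive extension of norm one. This proves (1).

The extensions in (2) form a closed face of the compact quasi-state space of $C^*(G)$, so the Krein--Milman theorem applies. For (3), let $b\in C_0(X)$ and let $(e_i)$ be the approximate unit. Then $be_i\in E(\Omega)$ and $\int b\,dm_\omega=\lim\omega(be_i)$.
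\end{proof}

\subsection{Connected states}

For a finite measure $m$ on $X$ put $m\circ\nu=\int\nu^x\,dm(x)$, and let $\hat m$ be the geometric mean of $m\circ\nu$ and its image under inversion. Its density with respect to a dominating measure is the square root of the product of their densities. If $m=w^2\mu$ with $w\geq0$, then $\hat m=(w\circ r)(w\circ s)\hat\mu$. Recall that $\mu$ is {\em quasi-invariant} if $\mu\circ\nu$ is equivalent to its image under inversion.

\begin{defn}
A state $\omega$ of $C^*(G)$ is {\em $\Omega$-connected} if
$$
\hat m_\omega\big(\Omega\cap r^{-1}(B)\cap s^{-1}(X\setminus B)\big)>0
$$
for every Borel set $B$ with $0<m_\omega(B)<1$. We write $\cP_\Omega(G)$ for the set of $\Omega$-connected pure states of $C^*(G)$.
\end{defn}

Equivalently, every Borel function $u$ on $X$ with $u\circ r=u\circ s$ $\hat m_\omega$-almost everywhere on $\Omega$ is $m_\omega$-essentially constant.

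\begin{ex}
\label{ex:pair}
Let $G=X\times X$, with Haar system given by a Radon measure $\mu$ of full support. A bond is an open tolerance relation $\cR$. The vector state $\omega_\xi$ has measure $m=|\xi|^2\mu$, and $\hat m$ is equivalent to $m\times m$. We claim that $\omega_\xi$ is $\cR$-connected if and only if the restriction of $\cR$ to $\supp m$ generates an equivalence relation with one class.

Indeed, the classes are relatively open and so have positive measure. If there are several, any one of them violates the definition. Conversely, if $B$ violates it, then $\supp(m|_B)\times\supp(m|_{X\setminus B})$ is disjoint from $\cR$, and these two supports cover $\supp m$. For $\cR_\eps$ we thus recover the notion used in \cite{CS22}.
\end{ex}

We shall use Renault's disintegration theorem \cite{Ren87,Wil19}. It says that the non-degenerate representations $\pi$ of $C^*(G)$ on separable Hilbert spaces are those of the form
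$$
\langle\xi,\pi(f)\eta\rangle=\int f(\gamma)\langle\xi(r\gamma),U_\gamma\eta(s\gamma)\rangle\,d\hat\mu(\gamma),
\qquad \xi,\eta\in\int^\oplus\cH_x\,d\mu(x).
$$
Here $\mu$ is a quasi-invariant probability measure, and $U_\gamma:\cH_{s\gamma}\to\cH_{r\gamma}$ is a Borel unitary representation of the reduction of $G$ to a conull set. The commutant of $\pi$ consists of the bounded fields $A(x)$ with $A(r\gamma)U_\gamma=U_\gamma A(s\gamma)$ almost everywhere.

Apply this to the GNS representation of $\omega$, with cyclic vector $\xi$. Then $m_\omega=\|\xi(\cdot)\|^2\mu$. In terms of the unit vectors $\zeta(x)=\xi(x)/\|\xi(x)\|$ we have
\begin{equation}
\label{eq:coeff}
\omega(f)=\int f\,\Phi_\omega\,d\hat m_\omega,\qquad
\Phi_\omega(\gamma)=\langle\zeta(r\gamma),U_\gamma\zeta(s\gamma)\rangle .
\end{equation}
Two states therefore agree on $E(\Omega)$ if and only if they have the same measure $m$ and their functions $\Phi$ agree $\hat m$-almost everywhere on $\Omega$. A positive functional $\psi\leq\omega$ is obtained by inserting $A(r\gamma)$ before $U_\gamma$ in \eqref{eq:coeff}, for some $0\leq A\leq1$ in the commutant.

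\begin{lma}
\label{lma:necessary}
If $\omega|_{E(\Omega)}$ is pure, then $\omega$ is $\Omega$-connected. Consequently, every pure state of $E(\Omega)$ is the restriction of an element of $\cP_\Omega(G)$.
\end{lma}
\begin{proof}
If $B$ violates connectedness, then on $E(\Omega)$ the state $\omega$ is the sum of the vector functionals of $1_B\xi$ and $1_{X\setminus B}\xi$. After normalization these have different measures, and hence different restrictions by Lemma \ref{lma:ext}(3). The second claim now follows from Lemma \ref{lma:ext}(2).
\end{proof}

In the other direction, note that both terms of a convex decomposition of $\omega|_{E(\Omega)}$ extend to $C^*(G)$. To prove purity it thus suffices to take a state $\omega'$ with the same restriction as $\omega$ and a positive $\psi\leq\omega'$, and to show that $\psi$ is proportional to $\omega$ on $E(\Omega)$. We mark the data of $\omega'$ by primes.

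\begin{prop}
\label{prop:line}
Suppose that the fibers $\cH_x$ in the GNS representation of $\omega$ are one-dimensional. Then $\omega|_{E(\Omega)}$ is pure if and only if $\omega$ is $\Omega$-connected.
\end{prop}
\begin{proof}
Let $\omega$ be connected, and let $\psi\leq\omega'$ be as above, given by a field $A$. Since $|\Phi_\omega|=1$, equality in the Cauchy--Schwarz inequality gives $U'_\gamma\zeta'(s\gamma)=\Phi_\omega(\gamma)\zeta'(r\gamma)$ almost everywhere on $\Omega$. The function $a(x)=\langle\zeta'(x),A(x)\zeta'(x)\rangle$ then satisfies $a\circ r=a\circ s$ there, so it is essentially constant. By \eqref{eq:coeff}, $\psi=a\omega$ on $E(\Omega)$. The converse is Lemma \ref{lma:necessary}.
\end{proof}

\begin{defn}
The groupoid $G$ satisfies the {\em connectedness criterion} if, for every bond $\Omega$, every element of $\cP_\Omega(G)$ restricts to a pure state of $E(\Omega)$.
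\end{defn}

\section{Operator systems associated to groups}
\label{sect:groups}

A bond in a group $\Gamma$ is an open symmetric neighborhood $N$ of $1$. The states of $C^*(\Gamma)$ correspond to the functions $\phi_v(g)=\langle v,\rho(g)v\rangle$, with $v$ a unit vector in a unitary representation $\rho$. Restriction to $E(N)$ is restriction of the function to $N$, and every state is connected. We write $Z(\Gamma)$ for the center.

\subsection{Local determination of representations}

\begin{lma}
\label{lma:central}
If $\Gamma/Z(\Gamma)$ is compact, every irreducible unitary representation $\rho$ of $\Gamma$ is finite-dimensional. If $\Gamma/Z(\Gamma)$ is also connected, $\rho$ is irreducible on every open subgroup.
\end{lma}
\begin{proof}
The center acts by scalars. Averaging the conjugates of a rank-one projection over $\Gamma/Z(\Gamma)$ gives a non-zero compact scalar operator, which proves the first claim. If $\Gamma/Z(\Gamma)$ is connected and $H$ is an open subgroup, then $HZ(\Gamma)=\Gamma$, which proves the second.
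\end{proof}

\begin{lma}
\label{lma:local}
Let $(\rho,V)$ be a finite-dimensional unitary representation which is irreducible on every open subgroup, and let $v\in V$ be a unit vector.
\begin{enumerate}
\item The set $\rho(N)v$ spans $V$ for every bond $N$.
\item Let $v'$ be a vector in a unitary representation $(\rho',V')$ with $\phi_{v'}=\phi_v$ near $1$. Then there is an isometry $J:V\to V'$ with $Jv=v'$ which intertwines $\rho$ and $\rho'$ on an open subgroup.
\end{enumerate}
\end{lma}
\begin{proof}
Choose a bond $N_1\subseteq N$ for which the span $V_1$ of $\rho(N_1)v$ has minimal dimension, and a bond $N_2$ with $N_2^2\subseteq N_1$. Then $\rho(N_2)v$ also spans $V_1$. So $V_1$ is invariant under the open subgroup generated by $N_2$, and $V_1=V$.

For (2) take a bond $N$ with $\phi_{v'}=\phi_v$ on $N^4$. The map $\rho(g)v\mapsto\rho'(g)v'$ for $g\in N^2$ preserves inner products, and by (1) it extends to an isometry $J$ on $V$. For $g\in N$ the operators $J\rho(g)$ and $\rho'(g)J$ agree on $\rho(N)v$, hence on $V$. They then agree for all $g$ in the subgroup generated by $N$.
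\end{proof}

\subsection{Groups that satisfy the connectedness criterion}

Such a group has the following property:
\begin{itemize}
\item[$(*)$] If $N$ is a bond and $v_1,v_2$ are unit vectors in an irreducible representation $\rho$ with $\langle v_1,\rho(g)v_2\rangle=0$ for all $g\in N$, then $\phi_{v_1}=\phi_{v_2}$ on $N$.
\end{itemize}
Indeed, the pure state of $(v_1+v_2)/\sqrt2$ equals $\frac12(\phi_{v_1}+\phi_{v_2})$ on $N$.

Recall that an irreducible representation of an open or compact subgroup is contained in the restriction of an irreducible representation of $\Gamma$. In the open case, extend a pure state from the $C^*$-subalgebra of the subgroup. In the compact case, the isotypic projection is a non-zero multiplier of $C^*(\Gamma)$, so it is non-zero in some irreducible representation. In particular $(*)$ passes to open subgroups. It clearly passes to quotients.

We need three classical results, besides the Gelfand--Raikov theorem that irreducible representations separate points.
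\begin{itemize}
\item (Gleason--Yamabe, see \cite{Tao14}.) Every neighborhood of $1$ contains a compact subgroup $K'$ which is normal in an open subgroup $H$, such that $H/K'$ is a connected Lie group.
\item (Freudenthal--Weil, see \cite[16.4.6]{Dix77}.) A connected group whose finite-dimensional unitary representations separate points has the form $\R^n\times K$, with $K$ compact and connected.
\item (Kostant \cite{Kos69}.) If $L$ is a non-compact connected simple Lie group with trivial center and $P$ is a minimal parabolic subgroup, the quasi-regular representation on $L^2(L/P)$ is irreducible.
\end{itemize}

\begin{lma}
\label{lma:abelian}
In a group with property $(*)$, every closed abelian normal subgroup $A$ is central.
\end{lma}
\begin{proof}
Let $\rho$ be irreducible and let $Q$ be the spectral measure of $\rho|_A$ on the dual group $\hat A$, so that $\rho(g)Q(B)\rho(g)^{-1}=Q(gB)$. Suppose that $\supp Q$ contains two points. Choose open neighborhoods $B_1,B_2$ of them and a bond $N$ with $B_1\cap NB_2=\emptyset$. Since $A$ acts trivially on $\hat A$, we may apply $(*)$ to the bond $NA$ and to unit vectors $v_i$ in the range of $Q(B_i)$. We obtain $\phi_{v_1}=\phi_{v_2}$ on $A$. This is impossible, as these are the Fourier transforms of mutually singular probability measures. Hence $\rho(A)$ consists of scalars for every irreducible $\rho$, and $A$ is central.
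\end{proof}

\begin{lma}
\label{lma:lie}
A connected Lie group $\Gamma$ with property $(*)$ is compact modulo its center.
\end{lma}
\begin{proof}
Put $Z=Z(\Gamma)$. If $aZ$ is central in $\Gamma/Z$, the closed subgroup generated by $a$ and $Z$ is abelian and normal, so $a\in Z$ by Lemma \ref{lma:abelian}. Thus $\Gamma/Z$ has trivial center and, by the same lemma, no non-trivial closed abelian normal subgroup. It is therefore a finite product of simple Lie groups with trivial center, each having property $(*)$.

Suppose that a factor $L$ is non-compact, and consider $L^2(L/P)$. Take a unit vector $v_2$ of small support, a non-empty open set $B\subseteq L/P$ and a bond $N$, such that $B\cap N\supp v_2=\emptyset$ and $\phi_{v_2}$ has no zero on $N$. Fix $z\in B$. As $N$ generates $L$, some $g\in N$ moves $z$. A unit vector $v_1$ supported in $B$ and close enough to $z$ has $\phi_{v_1}(g)=0$, which contradicts $(*)$.
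\end{proof}

\begin{prop}
\label{prop:groups}
If a group $\Gamma$ satisfies the connectedness criterion, then $\Gamma/Z(\Gamma)$ is compact and connected.
\end{prop}
\begin{proof}
Let $(\rho,V)$ be irreducible. We first show that it is irreducible on every open subgroup, and may assume $\dim V>1$. If $N$ is a bond and $\rho(N)$ preserves a non-trivial orthogonal decomposition $V_1\oplus V_2$, then $(*)$ applies to all unit vectors $v_i\in V_i$, and shows that $\rho(N)$ consists of scalars. So if $\rho$ were reducible on an open subgroup $H$, it would be scalar there. For each $g\in\Gamma$ the bond $H\cup gH\cup Hg^{-1}$ would then have a commutative, hence reducible, hence scalar image. This contradicts $\dim V>1$.

Now fix a unit vector $v$ and take $K'\subseteq H$ as in the Gleason--Yamabe theorem, with $\|\rho(k)v-v\|\leq\frac12$ on $K'$. Averaging gives a non-zero $K'$-fixed vector. The $K'$-fixed vectors form an $H$-invariant subspace, so $\rho$ is trivial on $K'$. Lemmas \ref{lma:lie} and \ref{lma:central}, applied to $H/K'$, show that $\rho$ is finite-dimensional.

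As $\rho$ was arbitrary, the identity component of $\Gamma$ is $\Gamma_0=\R^n\times K$. Here $K$ is the largest compact subgroup of $\Gamma_0$, so it is normal in $\Gamma$. The group $H/K'\Gamma_0$ is both connected and totally disconnected, whence $\rho(H)=\rho(\Gamma_0)$. So $\rho$ is irreducible on $\Gamma_0$ and, since $\R^n$ then acts by scalars, on $K$.

It follows that every irreducible representation of $K$ extends to $\Gamma$. Its class is therefore fixed under conjugation by any $g\in\Gamma$. An automorphism of a compact connected group with this property is inner. For a Lie group, compose it with an inner automorphism so that it preserves a maximal torus and a Weyl chamber. It then fixes all dominant weights, so it is trivial on the torus and hence inner. In general the automorphism preserves the kernel of each finite-dimensional representation and is inner on each of the corresponding Lie quotients, so it is inner by compactness.

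Thus $g=kz$ with $k\in K$ and $z$ centralizing $K$. By Schur's lemma $z$ is scalar in every irreducible representation of $\Gamma$, so it is central. We conclude that $\Gamma/Z(\Gamma)$ is a continuous image of $K$.
\end{proof}

\section{Operator systems associated to groupoids}
\label{sect:groupoids}

\subsection{States carried by one orbit}
\label{sect:orbit}

We recall the structure of $G$ over the orbit $O$ of a unit $x_0$ with isotropy group $\Gamma$. Choose a Borel section $\tau$ of $r:s^{-1}(x_0)\to O$ and put $c(\gamma)=\tau(r\gamma)^{-1}\gamma\,\tau(s\gamma)$. The map $\gamma\mapsto(r\gamma,c(\gamma),s\gamma)$ identifies $G|_O$ with $O\times\Gamma\times O$ as a Borel groupoid. By left invariance, $\nu^{x_0}$ is equivalent to $dg\times\mu$ for a probability measure $\mu$ on $O$. Hence the class of $\mu$ is the only quasi-invariant class on $O$, and $\hat\mu$ is equivalent to $\mu\times dg\times\mu$.

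A representation carried by $O$ can be trivialized along $\tau$. This gives $\cH_x=V$ and $U_\gamma=\rho(c(\gamma))$ for a Borel, hence continuous, unitary representation $(\rho,V)$ of $\Gamma$. The commutant consists of the constant fields that commute with $\rho(\Gamma)$.

\begin{prop}
\label{prop:orbit}
Let $\omega\in\cP_\Omega(G)$ and suppose that $m_\omega$ is carried by an orbit $O$ with $\Gamma/Z(\Gamma)$ compact and connected. Then $\omega|_{E(\Omega)}$ is pure. If $\Gamma$ is connected, $\omega$ is the only state with this restriction.
\end{prop}
\begin{proof}
Let $\omega'$ be a state with the same restriction. It has the same measure $m$, so both GNS representations are carried by $O$. They are given by representations $(\rho,V)$ and $(\rho',V')$ of $\Gamma$, the first of which is irreducible. By \eqref{eq:coeff},
\begin{equation}
\label{eq:gram}
\langle\zeta(x),\rho(g)\zeta(y)\rangle=\langle\zeta'(x),\rho'(g)\zeta'(y)\rangle
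\end{equation}
for $m\times dg\times m$-almost every $(x,g,y)\in\Omega$.

We need this identity on the diagonal as well. By Lusin's theorem there are increasing compact sets $C_n\subseteq O$ with $m(C_n)\to1$, on each of which $\tau,\zeta,\zeta'$ are continuous. Replace $C_n$ by the support of $m|_{C_n}$ and put $Y=\bigcup C_n$. The set $\Omega\cap(C_n\times\Gamma\times C_n)$ is open for the product topology, and both sides of \eqref{eq:gram} are continuous on it. So \eqref{eq:gram} holds for {\em every} $(x,g,y)\in\Omega$ with $x,y\in Y$.

Call $x,y\in Y$ adjacent if $(x,g,y)\in\Omega$ for some $g$. Each class of the equivalence relation generated by adjacency meets each $C_n$ in a relatively open set, and so is Borel of positive measure. Since $\omega$ is connected, there is only one class.

Now take $x=y\in Y$ and $g$ near $1$ in \eqref{eq:gram}. Lemmas \ref{lma:central} and \ref{lma:local} give an isometry $J_x:V\to V'$ with $J_x\zeta(x)=\zeta'(x)$, which intertwines $\rho$ and $\rho'$ on an open subgroup $H_x$. If $(x,g,y)\in\Omega$ with $x,y\in Y$, then \eqref{eq:gram} holds at $(x,k^{-1}gh,y)$ for all $k,h$ near $1$. By Lemma \ref{lma:local}(1) this means that $J_x^*\rho'(g)J_y=\rho(g)$. The right-hand side is unitary, so the range of $\rho'(g)J_y$ lies in that of $J_x$, and
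\begin{equation}
\label{eq:transport}
\rho'(g)J_y=J_x\rho(g).
\end{equation}

Let $0\leq\psi\leq\omega'$ be given by an operator $A$ commuting with $\rho'(\Gamma)$. Then $J_x^*AJ_x$ commutes with $\rho(H_x)$, so it is a scalar. By \eqref{eq:transport} this scalar is the same at adjacent points, and hence it is a constant $a$ on $Y$. Using \eqref{eq:transport} once more,
$$
\langle\zeta'(x),A\rho'(g)\zeta'(y)\rangle=a\,\langle\zeta(x),\rho(g)\zeta(y)\rangle
$$
on $\Omega\cap G|_Y$. Thus $\psi=a\omega$ on $E(\Omega)$, which proves purity.

If $\Gamma$ is connected, then $H_y=\Gamma$ and \eqref{eq:transport} gives $J_x=J_y$ for adjacent points. So $J_x$ is a single intertwiner, independent of $x$. Then \eqref{eq:gram} holds on all of $G|_Y$, and $\omega'=\omega$.
\end{proof}

\subsection{Bonds obtained from cocycles}

For the converse we transport counterexamples from groups to $G$.

\begin{defn}
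A group $\Gamma$ {\em occurs in} $G$ if there are a quasi-invariant probability measure $\mu$, a conull invariant Borel set $Y$, a Borel homomorphism $c:G|_Y\to\Gamma$ and a compact set $S\subseteq Y$ with $\mu(S)>0$, such that
\begin{enumerate}
\item[(i)] $c$ is continuous on $G|_S$;
\item[(ii)] $\hat\mu\big(r^{-1}(B)\cap c^{-1}(W)\cap s^{-1}(B')\big)>0$ for all non-null Borel sets $B,B'\subseteq Y$ and all non-empty open $W\subseteq\Gamma$.
\end{enumerate}
\end{defn}

Every isotropy group occurs in $G$. Indeed, take $Y=O$, $\mu$ and $c$ as in Section \ref{sect:orbit}, and use Lusin's theorem to choose $S$ on which $\tau$ is continuous.

\begin{lma}
\label{lma:pullback}
Suppose that $\Gamma$ occurs in $G$, and let $N$ be a bond in $\Gamma$. There are a bond $\Omega$ in $G$ and an injective affine map $\phi\mapsto\omega^\phi$ from states of $C^*(\Gamma)$ to states of $C^*(G)$ such that
\begin{enumerate}
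\item $\omega^\phi=\omega^{\phi'}$ on $E(\Omega)$ if and only if $\phi=\phi'$ on $N$;
\item $\omega^\phi\in\cP_\Omega(G)$ whenever $\phi$ is pure.
\end{enumerate}
In particular, if $G$ satisfies the connectedness criterion, then so does $\Gamma$.
\end{lma}
\begin{proof}
Put $m=\mu|_S/\mu(S)$ and
$$
\Omega=G\setminus\{\gamma\in G|_S:c(\gamma)\notin N\},\qquad
\omega^\phi(f)=\int f\cdot(\phi\circ c)\,d\hat m .
$$
By (i), $\Omega$ is a bond. If $\phi=\phi_v$ in a separable representation $(\rho,V)$, then $\omega^\phi$ is the state of the vector $\mu(S)^{-1/2}1_Sv$ for $U=\rho\circ c$. Condition (ii) with $B=B'=S$ gives (1) and injectivity. With $W=N$ it shows that $\omega^\phi$ is $\Omega$-connected.

It remains to see that $U$ is irreducible if $\rho$ is. Let $A$ be a field of contractions in the commutant. Let $a,a'$ be essential values of $A$ for the weak operator topology, which is compact and metrizable on the unit ball. Given $g\in\Gamma$, condition (ii) provides arrows $\gamma_n$ at which the intertwining relation holds, with $A(r\gamma_n)\to a$, $A(s\gamma_n)\to a'$ and $c(\gamma_n)\to g$. In the limit $a\rho(g)=\rho(g)a'$. So $A$ is essentially constant and commutes with $\rho$, hence is scalar.
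\end{proof}

\begin{prop}
\label{prop:nonT0}
If the orbit space of $G$ is not $T_0$, every finite group $F$ occurs in $G$.
\end{prop}
\begin{proof}
The orbit relation is $\sigma$-compact. By \cite[Theorem 2.1]{Ram90}, the orbit space is $T_0$ if and only if countably many invariant Borel sets separate the orbits. By \cite{HKL90}, a Borel equivalence relation on a Polish space without such a separating family contains a continuously embedded copy of eventual equality on $\{0,1\}^\N$. Coding the elements of $F$ by binary words of a fixed length, we obtain a compact set $C\cong F^\N$ in $X$ on which the orbit relation is eventual equality. Let $\beta$ be the uniform product measure on $C$. For $u,v\in C$ in the same orbit put
$$
c_0(u,v)=(u_1\cdots u_n)(v_1\cdots v_n)^{-1}\qquad(n\text{ large}).
$$
This is independent of $n$ and satisfies $c_0(u,v)c_0(v,w)=c_0(u,w)$.

Let $Y$ be the saturation of $C$. Each orbit meets $C$ in a countable set, so the Lusin--Novikov theorem gives a Borel retraction $p:Y\to C$ preserving orbits. Put $c(\gamma)=c_0(p(r\gamma),p(s\gamma))$. Let $\mu$ be the image under $s$ of a probability measure equivalent to $\beta\circ\nu$. It is quasi-invariant \cite[Section I.3]{Ren80}, and an invariant Borel set is $\mu$-null if and only if its intersection with $C$ is $\beta$-null. For $x\in Y$ and $k\in F$ let $\nu^x_k$ be the restriction of $\nu^x$ to $c^{-1}(k)$. Left invariance reads
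\begin{equation}
\label{eq:invariance}
\gamma\cdot\nu_k^{s\gamma}=\nu^{r\gamma}_{c(\gamma)k}.
\end{equation}

We first prove (ii). For a non-null $B'$ consider the Borel set
$$
D=\{(x,k)\in Y\times F:\nu_k^x(s^{-1}(B'))>0\}.
$$
By \eqref{eq:invariance} it is invariant under $(s\gamma,k)\mapsto(r\gamma,c(\gamma)k)$. On $C\times F$ the coordinates $z_n=k^{-1}u_1\cdots u_n$, $n\geq0$, are independent and uniformly distributed. If $(u,k)$ and $(v,l)$ have the same $z_n$ for all large $n$, then $u,v$ lie in one orbit and $k=c_0(u,v)l$. So $D\cap(C\times F)$ is a tail event, which is null or conull by Kolmogorov's zero-one law.

If it were null, the projection of $D$ to $Y$ would be an invariant $\mu$-null set. Then $s^{-1}(B')$ would be $\mu\circ\nu$-null, contrary to quasi-invariance. Hence it is conull, and so is the invariant set of those $x\in Y$ with $(x,k)\in D$ for all $k$. Integration over $B$ gives (ii).

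We now prove (i). Apply Lusin's theorem to the Borel functions $x\mapsto\int f\,d\nu_k^x$, for $k\in F$ and $f$ in a countable subset of $C_c(G)$ which is sequentially dense for uniform convergence with supports in a common compact set. This gives a compact $S\subseteq Y$ of positive measure on which each map $x\mapsto\nu_k^x$ is vaguely continuous.

Let $\gamma_n\to\gamma$ in $G|_S$, with $c(\gamma_n)=l$ for all $n$. For $f\in C_c(G)$, the function $f(\gamma'\eta)$ on the composable pairs with $\gamma'\in\{\gamma,\gamma_1,\gamma_2,\dots\}$ extends to an element of $C_c(G\times G)$. Therefore $\gamma_n\cdot\nu_k^{s\gamma_n}\to\gamma\cdot\nu_k^{s\gamma}$ vaguely, and \eqref{eq:invariance} gives $\nu^{r\gamma}_{lk}=\nu^{r\gamma}_{c(\gamma)k}$ for all $k$. For some $k$ this measure is non-zero, which forces $c(\gamma)=l$. The finitely many level sets of $c$ in $G|_S$ are thus closed, and (i) follows.
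\end{proof}

\subsection{The pure state space of $E(\Omega)$}

\begin{thm}
\label{thm:main}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system.
\begin{enumerate}
\item Restriction maps $\cP_\Omega(G)$ onto $\cP(E(\Omega))$ for every bond $\Omega$ if and only if the orbit space is $T_0$ and $\Gamma/Z(\Gamma)$ is compact and connected for every isotropy group $\Gamma$.
\item Restriction is a bijection from $\cP_\Omega(G)$ onto $\cP(E(\Omega))$ for every bond $\Omega$ if and only if the orbit space is $T_0$ and every isotropy group has the form $\R^n\times K$, with $K$ compact and connected.
\end{enumerate}
In the second case every pure state of $E(\Omega)$ has a unique extension to a state of $C^*(G)$, and the bijection is a homeomorphism for the weak $*$-topologies.
\end{thm}
\begin{proof}
Suppose that the orbit space is $T_0$. The saturations of the members of a countable base of $X$ are open and separate the orbits. In an irreducible representation each of them is null or conull, so every pure state is carried by one orbit. Proposition \ref{prop:orbit} and Lemma \ref{lma:necessary} now give sufficiency in (1) and (2), and uniqueness of extensions. If the restrictions of a net of states converge to a pure state, every cluster point of the net extends that state. By uniqueness the net converges, so the inverse of the bijection is continuous.

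Conversely, let $G$ satisfy the connectedness criterion. By Lemma \ref{lma:pullback} and Proposition \ref{prop:groups}, every group occurring in $G$ is compact and connected modulo its center. This applies to the isotropy groups. It also shows that the symmetric group $S_3$ does not occur, so the orbit space is $T_0$ by Proposition \ref{prop:nonT0}. This proves (1).

Suppose in addition that restriction is always injective. A disconnected isotropy group $\Gamma$ would have a proper open subgroup $H$. The pure state $1$ of $E(H)$ would have the two extensions $1$ and $1_H$, hence two distinct pure extensions by Lemma \ref{lma:ext}(2) and the Krein--Milman theorem. By Lemma \ref{lma:pullback} this contradicts injectivity. So $\Gamma$ is connected, and it has the stated form by Lemma \ref{lma:central} and the Freudenthal--Weil theorem.
\end{proof}

\begin{ex}
Part (2) applies to pair groupoids, and so extends \cite[Theorem 4.18]{CS22} to all open tolerance relations on second countable locally compact spaces. It also applies to free proper actions, and to the action of $SO(3)$ on $\R^3$.

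If the isotropy groups are discrete, they must be abelian in (1) and trivial in (2). For a foliation with Hausdorff holonomy groupoid, restriction is thus bijective for all bonds exactly when the leaf space is $T_0$ and there is no holonomy. For an irrational Kronecker foliation even the connectedness criterion fails.
\end{ex}

\begin{rem}
The space $M_n(E(\Omega))$ is the operator system of the bond $\Omega\times\{1,\dots,n\}^2$ in $G\times\{1,\dots,n\}^2$. This groupoid has the same orbit space and isotropy groups as $G$. Under the same conditions, Theorem \ref{thm:main} therefore describes the noncommutative pure states $\cP_n(E(\Omega))$ of \cite{CS22} for every $n$.
\end{rem}

\section{Operator systems associated to tolerance relations}
\label{sect:tol}

We return to the setting of Example \ref{ex:pair} and write $E=E(\cR)\subseteq\cK(L^2(X,\mu))$. By Theorem \ref{thm:main}, each pure state of $E$ has a unique extension $\omega_\xi$, where $\xi$ is a unit vector with connected support. Fix such a $\xi$ and put $m=|\xi|^2\mu$. For $A\subseteq X$ let $\cR A$ be the open set of points related to some point of $A$.

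\begin{defn}
The {\em expansion} of $\xi$ is
$$
\Lambda(\xi)=\lim_{t\to0}\ \inf\left\{\frac{m(\cR A)}{m(A)}:A\text{ Borel},\ 0<m(A)\leq t\right\}\in[1,\infty].
$$
\end{defn}

For finite graphs, vertex expansion controls the best spectral gap of a reversible Markov chain with given stationary measure \cite{OZ24,KLT22}. Cheeger constants govern the stability of phase retrieval in \cite{GR19}, and inequalities of a similar type decide the solvability of $Tx=y$ in certain reflexive operator algebras \cite{Hop80}. Our arguments below draw on these ideas.

\subsection{Operators that fix or annihilate a given vector}

The space $E$ contains all Hilbert--Schmidt operators whose kernel vanishes off $\cR$, and it is an $L^\infty(X)$-bimodule. Its elements satisfy $1_AT=1_AT1_{\cR A}$. We identify $E^{**}$ isometrically with the weak $*$-closure of $E$ in the bounded operators, which contains $L^\infty(X)$ by Lemma \ref{lma:unit}. A {\em clique} is a set $V$ with $V\times V\subseteq\cR$.

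\begin{lma}
\label{lma:L}
There is a positive $L\in E$ with $\ker L=\C\xi$.
\end{lma}
\begin{proof}
Choose open cliques $V_j$, $j\geq1$, with $\cR=\bigcup V_j\times V_j$; unions of two members of a countable base suffice. Let $L_j\in E$ be a positive Hilbert--Schmidt contraction whose range is dense in $L^2(V_j)\ominus\C1_{V_j}\xi$, and put $L=\sum2^{-j}L_j$. Then $L\eta=0$ if and only if $\eta$ is a multiple of $\xi$ on each $V_j$. By connectedness this means that $\eta\in\C\xi$.
\end{proof}

We embed $L^2(m)$ in $L^2(\mu)$ by $u\mapsto u\xi$, and extend operators by zero. The vector $\xi$ then becomes the constant function $1$. A bounded kernel on $(X\times X,m\times m)$ which vanishes off $\cR$ defines an element of $E$.

\begin{lma}
\label{lma:hall}
Let $f:X\to[0,1]$ be Borel and let $\kappa,\delta>0$. Suppose that $\int_Af\,dm\leq\kappa\,m(\cR A)$ for all Borel sets $A$. Then there is an operator $K\in E$, given by a bounded non-negative kernel on $L^2(m)$, with
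$$
K1\leq f,\qquad K^*1\leq\kappa,\qquad \int(f-K1)\,dm\leq\delta,\qquad \|K\|\leq\sqrt\kappa .
$$
\end{lma}
\begin{proof}
We use Kellerer's duality theorem \cite{Kel84}. For finite measures $\alpha,\beta$ on $X$, the supremum of $\theta(\cR)$ over the measures $\theta$ with marginals at most $\alpha$ and $\beta$ equals the infimum of $\alpha(X\setminus A)+\beta(\cR A)$ over Borel sets $A$. (This follows from the version with prescribed marginals by adding a point to each factor.) For $\alpha=fm$ and $\beta=\kappa m$ the infimum is $\int f\,dm$.

Write $\cR$ as a countable disjoint union of Borel rectangles. We may then choose $\theta$ carried by finitely many of them, with mass at least $\int f\,dm-\delta$. On each rectangle of positive mass, replace $\theta$ by the product of its two marginals there, divided by that mass. This preserves the marginals, and the new measure has a bounded density with respect to $m\times m$. This density is the required kernel. The norm estimate is Schur's test.
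\end{proof}

For a compact set $X_0$, choose a finite partition of $X_0$ into Borel cliques $V$, and let $q$ be the projection onto the span of the vectors $1_V\xi$. Then $q$ has finite rank, $q\leq1_{X_0}$ and $q\xi=1_{X_0}\xi$. Moreover $q\in E$, and $qbq\in E$ for all $b\in L^\infty(X)$. We write $p$ for the projection onto $\C\xi$.

\begin{lma}
\label{lma:gap}
If $\Lambda(\xi)>1$, there is $M\in E^{**}$ with $M\xi=0$ and $M\geq1-p$.
\end{lma}
\begin{proof}
Choose $0<\kappa<1$ and a compact set $X_0$ such that $m(A)\leq\kappa\,m(\cR A)$ for all Borel subsets $A$ of $D=X\setminus X_0$. Lemma \ref{lma:hall}, with $f=1_D$ and $\delta=1/n$, gives operators $K_n$ with kernels $k_n$. Define $Q_n$ on $L^2(m)$ by
$$
\langle u,Q_nu\rangle=\iint k_n(x,y)|u(x)-u(y)|^2\,dm(x)\,dm(y).
$$
It is a multiplication operator minus $K_n+K_n^*$, so it lies in $E^{**}$, and $0\leq Q_n\leq4$. By Minkowski's inequality, $\langle u,Q_nu\rangle^{1/2}\geq\|(K_n1)^{1/2}u\|-\sqrt\kappa\|u\|$. A weak $*$-cluster point $Q\geq0$ therefore satisfies $Q\xi=0$ and
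\begin{equation}
\label{eq:dirichlet}
\langle u,Qu\rangle^{1/2}\geq\|1_Du\|-\sqrt\kappa\,\|u\|\qquad(u\in L^2(m)).
\end{equation}

Put $M_0=Q+(1_{X_0}-q)+1_{\{\xi=0\}}+L$. This is a sum of positive operators that annihilate $\xi$. Suppose that $\langle\eta_n,M_0\eta_n\rangle\to0$ for unit vectors $\eta_n\perp\xi$. Then $\eta_n\to0$ weakly, since $\ker L=\C\xi$. Hence $q\eta_n\to0$, and so $1_{X_0}\eta_n\to0$. Also $1_{\{\xi=0\}}\eta_n\to0$. Now \eqref{eq:dirichlet} gives $\liminf\langle\eta_n,Q\eta_n\rangle^{1/2}\geq1-\sqrt\kappa$, a contradiction. So $M_0$ is bounded below on $\xi^\perp$, and a multiple of it has the required properties.
\end{proof}

\begin{lma}
\label{lma:peak}
If $\Lambda(\xi)=\infty$, there is $T=T^*\in E$ with $T\xi=\xi$ and $T\leq\frac12$ on $\xi^\perp$.
\end{lma}
\begin{proof}
Choose $0<t_n\leq1$ such that $m(A)\leq4^{-n}m(\cR A)$ whenever $m(A)\leq t_n$. Any $0\leq f\leq1$ with $\int f\,dm\leq4^{-n}t_n$ satisfies the hypothesis of Lemma \ref{lma:hall} with $\kappa=4^{-n}$, as one sees by distinguishing $m(A)\leq t_n$ from $m(A)>t_n$.

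Take a compact $X_0$ whose complement $D$ has $m(D)\leq t_1/4$, and put $f_1=1_D$. Apply Lemma \ref{lma:hall} inductively to $f_n$, with $\kappa=4^{-n}$ and $\delta=4^{-n-1}t_{n+1}$, to obtain $K_n$, and put $f_{n+1}=f_n-K_n1$. The sum $K=\sum K_n$ converges in $E$ and $K1=1_D$. Moreover $K^*$ preserves real functions and has norm at most $\frac13$ on $L^\infty(m)$. So there is a real $b\in L^\infty(m)$ with $b+K^*(b)=1$. Viewing $b$ as a multiplication operator, put
$$
T_0=bK+K^*b+bq+qb-qbq\in E.
$$
This operator is self-adjoint, and $T_01=b1_D+K^*(b)+b1_{X_0}=1$. In other words, $T_0\xi=\xi$.

Finally, $T=T_0-nL$ works for large $n$. Otherwise there would be unit vectors $\eta_n\perp\xi$ with $\langle\eta_n,T_0\eta_n\rangle>\frac12+n\langle\eta_n,L\eta_n\rangle$. They would tend weakly to zero, contradicting the compactness of $T_0$.
\end{proof}

\subsection{Exposed states and stability}

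We call a point of a convex subset of $E^*$ {\em exposed} if it is the only point of that set at which some self-adjoint element of $E$ attains its maximum.

\begin{thm}
\label{thm:exposed}
Let $\cR$ be an open tolerance relation on a second countable locally compact space with a Radon measure of full support, and let $\phi=\omega_\xi|_E$ be a pure state of $E=E(\cR)$.
\begin{enumerate}
\item The state $\phi$ is exposed in the state space of $E$.
\item There is a constant $C$ such that
$$
\|\sigma-\omega_\xi\|^2\leq C\,\|\sigma|_E-\phi\|
$$
for all states $\sigma$ of $\cK(L^2(X))$ if and only if $\Lambda(\xi)>1$.
\item The state $\phi$ is exposed in the quasi-state space of $E$ if and only if $\Lambda(\xi)=\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Every state of $E$ is given by a density operator, so $-L$ exposes $\phi$. This is (1).

For (2), recall that $\|\sigma-\omega_\xi\|^2\leq4(1-\sigma(p))$. This is an equality for vector states and follows by convexity in general. If $\Lambda(\xi)>1$, Lemma \ref{lma:gap} gives
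$$
1-\sigma(p)\leq(\sigma-\omega_\xi)(M)\leq\|M\|\,\|\sigma|_E-\phi\|.
$$
Conversely, let $0<m(A)\leq\frac12$ and $\eta=(1-2\cdot1_A)\xi$. Then
$$
\|\omega_\eta-\omega_\xi\|^2=16\,m(A)(1-m(A))\geq8\,m(A).
$$
On $E$ the two states differ only in the terms that connect $A$ with $\cR A\setminus A$, so
$$
\|\omega_\eta|_E-\phi\|\leq4\sqrt{m(A)\,m(\cR A\setminus A)}.
$$
The estimate in (2) thus implies $\Lambda(\xi)\geq1+4/C^2$.

If $\Lambda(\xi)=\infty$, the operator of Lemma \ref{lma:peak} exposes $\phi$ among the quasi-states. Conversely, suppose that $T$ does so. Then $\lambda=\phi(T)$ is strictly positive and is the top of the spectrum of $T$, so $T\xi=\lambda\xi$. Since $\lambda1_A\xi=1_AT1_{\cR A}\xi$, we have
$$
\lambda^2m(A)\leq\|1_{A\cap\{\xi\neq0\}}T\|^2\,m(\cR A).
$$
As $m(A)\to0$, the projections $1_{A\cap\{\xi\neq0\}}$ tend strongly to zero. Because $T$ is compact, the norm on the right tends to zero, and $\Lambda(\xi)=\infty$.
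\end{proof}

\begin{ex}
If $\xi$ has compact support, the lower semicontinuous function $x\mapsto m(\cR\{x\})$ has a positive minimum on it, so $\Lambda(\xi)=\infty$. On a compact space every pure state therefore has all three properties.

For $\cR_\eps$ on $\R$, let $\xi$ be proportional to $e^{-|x|^\alpha}$ with $\alpha>0$. Translating distant sets towards the origin gives a lower bound for $\Lambda(\xi)$, and testing half-lines gives an upper bound. One finds $\Lambda(\xi)=1$, $e^{2\eps}$ or $\infty$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Thus all three regimes occur for the relation $d(x,y)<\eps$ on the real line.
\end{ex}

\end{document}
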